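\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rien}[theorem]{}

\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Nested discs and the boundary of the Milnor fiber]{Nested discs and the boundary of the Milnor fiber of a surface in $\CC^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Michel--Pichon and N\'emethi--Szil\'ard that the boundary of the Milnor fiber of a reduced germ $f:(\CC^3,0)\to(\CC,0)$ is a graph manifold. This boundary is a cover of the $3$-sphere branched along a closed braid. A monomial substitution turns the strands into convergent power series, and sorting these series by their leading terms gives the decomposition. Neither resolution of singularities nor the carrousel is used.
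\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\BB_r\subset\CC$ is the closed disc of radius $r$ about $0$, and $\Sp_r$ is its boundary circle. A statement holds for $a\ll b\ll 1$ if it holds whenever $b$ is small enough and $a$ is smaller than a bound depending on $b$.

Let $f:(\CC^3,0)\to(\CC,0)$ be a reduced holomorphic germ whose singular locus $\Sigma$ is a curve. The following manifolds are attached to $f$; precise definitions are in Section~\ref{sec:trunk}.
\begin{itemize}
\item The boundary $L_t$ of the Milnor fiber, where $t\neq0$ is small.
\item The \emph{vanishing zone} $M_t$, which is the part of $L_t$ close to $\Sigma$, and the closure $N_t$ of $L_t\setminus M_t$.
\item The \emph{trunk} $\overline{N_0}$, obtained from the link of the normalization of $f^{-1}(0)$ by removing an open tubular neighborhood of the preimage of $\Sigma$.
\end{itemize}
A \emph{graph manifold} is a compact oriented $3$-manifold which can be cut along finitely many disjoint tori into Seifert manifolds. We give a new proof of the main theorem of F.~Michel and A.~Pichon \cite{MP}.

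\begin{theorem}\label{main}
For all sufficiently small $t\neq0$:
\begin{enumerate}
\item There is an orientation preserving diffeomorphism $N_t\to\overline{N_0}$.
\item $L_t$, $N_t$ and $M_t$ are graph manifolds whose Seifert pieces have oriented bases.
\item $M_t$ is irreducible. A generic linear form fibers it over a circle, with fibers transverse to the Seifert fibers.
\end{enumerate}
\end{theorem}

As in \cite{MP}, it follows from (3) that the vertical monodromy of D.~Siersma \cite{S} is quasi-finite, the first return maps along the Seifert fibers being of finite order.

The starting point is that of \cite{MP}: a generic projection presents $L_t$ as a branched cover of the $3$-sphere. The branch locus is the closed braid traced by the roots $y$ of a polynomial $D(x,y,t)$ when $t$ is fixed and $x$ goes round a small circle. We show that this braid is an iterated torus link, in two steps. First, the substitution $t=x^ms$ makes the discriminant of $D$ a monomial times a unit, so the roots are convergent series in $x^{1/n}$ and $s^{1/n}$ (Section~\ref{sec:param}). Second, when a group of roots is centered at its mean and divided by a suitable monomial, it becomes nearly constant and splits into smaller groups. This gives nested discs around the roots, and a circle action on each region between them (Section~\ref{sec:proof}). These actions lift to $L_t$.

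\vskip.1in
The graph manifold structure of $L_t$ was announced in \cite{MP0}, and several proofs are known. The one in \cite{MP} parametrizes the branch locus by resolving a family of plane curves. It keeps only the first term of each expansion, and controls the rest by a carrousel with a parameter and L\^e's swing lemma. A.~N\'emethi and \'A.~Szil\'ard \cite{NS} realize $L_t$ as the link of a real analytic germ, which they resolve; O.~Curmi \cite{C} extends their method to singular ambient spaces. The shortest proof we know of is due to J.~Fern\'andez de Bobadilla and A.~Menegon Neto \cite{FM}. It uses embedded resolutions and equisingularity of the transversal curves to dissect their Milnor fibers, and then studies the vertical monodromy on each part. The proof below needs no blow-up, no equisingularity theory and no polar curve, even for the trunk. Its tools are Weierstrass preparation, Riemann extension, covering spaces and Ehresmann's theorem. On the other hand, it does not compute a plumbing graph as \cite{NS,C} do, and it does not treat the germs $f\bar g$ of \cite{FM}.

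Several ingredients come from earlier work. The setting of Section~\ref{sec:trunk}, the argument for (1), and the idea of ordering expansions first by the exponent of $t$ and then by that of $x$ are from \cite{MP}. A wedge $|t|\le|x|^m$ is also the starting point of \cite{NS}. Lemma~\ref{roots} is Jung's argument \cite{J} (see \cite[Proposition 2.1]{PR}); preceding it by a monomial substitution is a known device, used for instance in \cite[Theorem 2.4]{HM}. The nested discs adapt the classical description of algebraic links \cite{EN} and the tree of roots of \cite{KL}, and the word ``cluster'' is borrowed from \cite{DDMM}. For links of normal surfaces, the lifting of Seifert fibrations to a branched cover is explained in \cite[Section 3]{M}. No result of these papers is assumed.

\section{The branched cover, the trunk and the vanishing zone}\label{sec:trunk}

\begin{rien}\label{cover}{\bf The branched cover.}
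Choose linear coordinates such that the $z$-axis is not in the tangent cone of $f^{-1}(0)$, and put $P(x,y,z)=(x,y)$. Up to a unit, $f(x,y,z)-t$ is a Weierstrass polynomial in $\CC\{x,y,t\}[z]$, of degree $k\geq2$. Since $f$ is reduced, the discriminant of this polynomial does not vanish identically on the plane $t=0$. It defines a curve there, and we choose $x,y$ so that the line $x=0$ is not tangent to this curve. The product of the distinct irreducible factors of the discriminant is then, up to a unit, a Weierstrass polynomial
$$D(x,y,t)\in\CC\{x,t\}[y]$$
without multiple factors.

Fix $0<\beta\ll\gamma\ll1$ once and for all. For $|t|\ll\alpha\ll1$, set
$$F_t=f^{-1}(t)\cap(\BB_\alpha\times\BB_\beta\times\BB_\gamma),$$
$$\Delta_t=\{(x,y)\in\BB_\alpha\times\BB_\beta : D(x,y,t)=0\}.$$
By continuity of roots, $|z|<\gamma$ on $F_t$ and $|y|<\beta$ on $\Delta_t$. The map $P:F_t\to\BB_\alpha\times\BB_\beta$ is finite, with at most $k$ points in each fiber. Over the complement of $\Delta_t$ we have $f_z\neq0$, and $P$ is an unramified covering. For $t\ne0$ the surface $F_t$ is nonsingular.

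The boundary of $\BB_\alpha\times\BB_\beta$ is the union of the solid tori
$$T=\Sp_\alpha\times\BB_\beta\quad\text{and}\quad T'=\BB_\alpha\times\Sp_\beta,$$
and $\Delta_t$ misses $T'$. Following \cite{MP}, we define
$$L_t=F_t\cap P^{-1}(T\cup T').$$
It is standard that a round ball gives the same oriented manifold. A proof is recalled in Section~\ref{sec:ball}.
\end{rien}

\begin{rien}{\bf The vanishing zone.}
For $\alpha$ small, $\Delta_0\cap T$ is a closed braid. For $0<\theta\ll\alpha$ it has the tubular neighborhood
$$V=\{(x,y)\in T : |y-y_0|\le\theta\text{ for some }(x,y_0)\in\Delta_0\}.$$
Let $0<\eta\ll\theta$ and $L(\eta)=\bigcup_{|t|\le\eta}L_t$. Among the connected components of $L(\eta)\cap P^{-1}(V)$, take those which meet $\Sigma$, and call their union $M(\eta)$. Let $N(\eta)$ be the closure of $L(\eta)\setminus M(\eta)$. For $|t|\le\eta$, put
$$M_t=M(\eta)\cap L_t,\qquad N_t=N(\eta)\cap L_t.$$
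\end{rien}

We need the classical local form of a cover branched along a smooth curve.

\begin{lemma}\label{local}
Let $q:X\to U$ be a finite holomorphic map from a connected normal surface onto an open bidisc with coordinates $(x,w)$, centered on $w=0$. If $q$ is unramified over $w\neq0$, then $X$ can be identified with a bidisc so that $q(x,w')=(x,w'^j)$ for some $j\ge1$.
\end{lemma}

\begin{proof}
A curve does not disconnect a normal surface. So over $w\neq0$ we have a connected finite covering of the product of a disc and a punctured disc. It is isomorphic to the covering $(x,w')\mapsto(x,w'^j)$ for some $j$. Both $X$ and the model bidisc are normal and finite over $U$, so this isomorphism and its inverse extend by Riemann's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $\nu$ be the normalization of $F_0$. By Lemma~\ref{local}, the preimage of $V$ under $P\circ\nu$ is a disjoint union of solid tori whose cores lie over $\Delta_0\cap T$. The link $\nu^{-1}(\Sigma\cap L_0)$ consists of some of these cores, and $\nu$ is an isomorphism away from $\Sigma$. For small $\eta$, compactness shows that distinct components of $L_0\cap P^{-1}(V)$ lie in distinct components of $L(\eta)\cap P^{-1}(V)$. Hence $\nu^{-1}(M_0)$ is a tubular neighborhood of that link, and $\nu$ identifies $\overline{N_0}$ with $N_0$.

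We claim that $f:N(\eta)\to\BB_\eta$ is a submersion at each point of $N_0$, and that so are its restrictions to the boundary and the corners through that point. This is clear where $f_z\neq0$, because $(x,y,f)$ are local coordinates there. The remaining points of $N_0$ lie over $\Delta_0\cap T$, away from the boundary and corners of $N_0$, and it suffices to show that $f_y\ne0$ at them. The set $\{f=f_y=f_z=0\}$ is contained in the curve $F_0\cap P^{-1}(\Delta_0)$, so $x$ is nonconstant on each of its branches. Along such a branch $0=df=f_x\,dx$, whence $f_x=0$. For small $\alpha$ this set is therefore $\Sigma$, which misses $N_0$. This proves the claim.

By compactness and Ehresmann's theorem, $f:N(\eta)\to\BB_\eta$ is a trivial fibration for small $\eta$. The orientations of its fibers vary continuously, so $N_t\cong N_0$ as oriented manifolds.
\end{proof}

\section{A parametrization of the branch locus}\label{sec:param}

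This section concerns only the polynomial $D$.

\begin{lemma}\label{roots}
There are integers $m\geq0$, $n\geq1$ and a finite set $Y\subset\CC\{u,v\}$ of series without constant term such that
$$D(u^n,y,u^{mn}v^n)=\prod_{g\in Y}\big(y-g(u,v)\big).$$
\end{lemma}

\begin{proof}
The discriminant $\delta(x,t)$ of $D$ with respect to $y$ is not zero. Write it as $t^l\big(x^me(x)+t\,h(x,t)\big)$ with $e(0)\neq0$. Then
$$\delta(x,x^ms)=x^{m(l+1)}s^l\big(e(x)+s\,h(x,x^ms)\big),$$
and the last factor is a unit. So the roots of $D(x,y,x^ms)$ form an unramified covering, of degree $d=\deg_y D$, of a product of two small punctured discs. Put $n=d!$. The $n$-th power of any permutation of the sheets is the identity, so the covering becomes trivial after the substitution $x=u^n$, $s=v^n$. Its sheets are then $d$ distinct bounded holomorphic functions, which extend across $uv=0$ by Riemann's theorem. They vanish at the origin because $D(0,y,0)=y^d$.
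\end{proof}

\begin{rien}\label{circle}{\bf The braid.}
Let $0<|t|\ll\alpha\ll1$, choose $\tau$ with $\tau^n=t$, and consider the circle
$$C=\{(u,v) : |u|=\alpha^{1/n},\ v=\tau u^{-m}\}.$$
The series of $Y$ converge near $C$. On $C$ we have $u^{mn}v^n=t$, and every monomial $u^av^b$ has constant nonzero modulus.

The group $G$ of $n$-th roots of unity acts by
$$\zeta(u,v,y)=(\zeta u,\zeta^{-m}v,y).$$
It fixes $u^n$ and $v^n$, so it permutes $Y$. It acts freely on $C\times\BB_\beta$, with quotient map
$$\pi:C\times\BB_\beta\to T,\qquad \pi(u,v,y)=(u^n,y).$$
By Lemma~\ref{roots}, $\pi^{-1}(\Delta_t)$ is the union of the graphs $y=g(u,v)$, and $\pi^{-1}(\Delta_0)$ is the union of the graphs $y=g(u,0)$, where $g\in Y$.
\end{rien}

Say that the monomial $u^{a'}v^{b'}$ is \emph{smaller} than $u^av^b$ if $b'>b$, or if $b'=b$ and $a'>a$. Every nonempty set of monomials has a largest element. For $h\in\CC\{u,v\}$ and a monomial $\mu$, write $h=o(\mu)$ if all the monomials occurring in $h$ are smaller than $\mu$.

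\begin{lemma}\label{small}
If $h=o(\mu)$ and $\varepsilon>0$, then $|h|<\varepsilon|\mu|$ on $C$ for $0<|t|\ll\alpha\ll1$.
\end{lemma}

\begin{proof}
If $\mu=u^av^b$, then $h/\mu=u\,h_1(u)+vu^{-a}h_2(u,v)$ with $h_1,h_2$ convergent. The first term is small when $\alpha$ is. For fixed $\alpha$, the second tends to $0$ with $t$, uniformly on $C$.
\end{proof}

\section{$M_t$ and $L_t$ are graph manifolds: the proof}\label{sec:proof}

A \emph{periodic piece} is a compact $3$-manifold with a nowhere zero vector field $\xi$ which is tangent to the boundary and has a periodic flow. An oriented periodic piece is Seifert fibered by the orbits of this circle action. Its base is oriented, since the manifold and the fibers are.

\begin{proposition}\label{braid}
For $0<|t|\ll\theta\ll\alpha\ll1$, the solid torus $T$ is cut into periodic pieces by finitely many disjoint tori, in such a way that:
\begin{enumerate}
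\item[(a)] the tori miss $\Delta_t$ and include the components of $\partial V$;
\item[(b)] $d(\arg x)(\xi)=1$ on each piece;
\item[(c)] near each point of $\Delta_t\cap T$ there are holomorphic coordinates $(x,w)$ on $\CC^2$ with $\Delta_t=\{w=0\}$ and $dw(\xi)=0$.
\end{enumerate}
\end{proposition}

We build the pieces in $C\times\BB_\beta$ and pass to the quotient by $G$ (Subsections \ref{clusters} to \ref{descent}). Subsection~\ref{lift} lifts them to $L_t$.

\begin{rien}\label{clusters}{\bf The clusters.}
For a nonempty subset $A\subset Y$, let $c_A\in\CC\{u,v\}$ be the mean of its elements. If $|A|\geq2$, let $\mu_A$ be the largest monomial occurring in any of the series $g-c_A$ with $g\in A$. Thus
$$g=c_A+p(g)\,\mu_A+o(\mu_A),\qquad p(g)\in\CC .$$
The numbers $p(g)$ have sum zero and are not all zero, so they are not all equal. The level sets of $p$ are therefore proper subsets of $A$. We call them the \emph{children} of $A$, and write $p_B$ for the value of $p$ on the child $B$.

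The \emph{clusters} are $Y$, its children, their children, and so on down to the singletons. For every singleton $A$ we put $\mu_A=v^\ell$, where $\ell\geq1$ is a fixed integer exceeding the exponents of $v$ in the monomials of the other clusters. Averaging the last formula over a child $B$ of a cluster $A$ gives
\begin{equation}\label{child}
c_B=c_A+p_B\,\mu_A+o(\mu_A),\quad\text{and hence}\quad \mu_B=o(\mu_A).
\end{equation}
Moreover $c_Y=o(1)$ and $\mu_Y=o(1)$.
\end{rien}

\begin{rien}\label{tubes}{\bf The nested tubes.}
A \emph{tube} is a subset $\{|y-c|\le\varrho\}$ of $C\times\CC$, where $c:C\to\CC$ is smooth and $\varrho>0$ is constant. Each cluster $A$ gives a coordinate
$$w_A=(y-c_A)/\mu_A$$
on the fibers of $C\times\CC\to C$. Fix $0<r<R$ such that, for every cluster $A$, the closed discs of radius $r$ about the points $p_B$, with $B$ a child of $A$, are disjoint and lie in $\Int\BB_R$. These constants do not depend on $\alpha,\theta,t$. Define \emph{inner} and \emph{outer} tubes by
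$$I_A=\{|w_A|\le R\},\qquad O_B=\{|w_A-p_B|\le r\}\quad(B\text{ a child of }A),$$
and put $O_Y=C\times\BB_\beta$. The outer tubes of the children of $A$ are disjoint and lie in $\Int I_A$. By \eqref{child} and Lemma~\ref{small},
$$w_A-p_B=\frac{c_B-c_A-p_B\mu_A}{\mu_A}+\frac{\mu_B}{\mu_A}\,w_B$$
has modulus less than $r$ on $I_B$ when $|t|\ll\alpha\ll1$. Likewise $|y|<\beta$ on $I_Y$. Hence $I_B\subset\Int O_B$ for every cluster $B$.
\end{rien}

\begin{rien}\label{V}{\bf The position of $V$.}
The set $\pi^{-1}(V)$ is the union of the tubes $V_\phi=\{|y-\phi(u)|\le\theta\}$, where $\phi$ runs through the series $g(u,0)$, $g\in Y$. Put $Y_\phi=\{g\in Y: g(u,0)=\phi\}$.

\vskip.1in\noindent
{\bf Claim.} The set $B=Y_\phi$ is a cluster. For $0<|t|\ll\theta\ll\alpha\ll1$ we have $I_B\subset\Int V_\phi$ and $V_\phi\subset\Int O_B$.

\begin{proof}
Suppose that a cluster $A$ is a union of two or more of the sets $Y_\psi$. Then some $g-c_A$ is not divisible by $v$, so $\mu_A$ is a power of $u$ and $p(g)$ depends only on $g(u,0)$. Thus the children of $A$ are again unions of sets $Y_\psi$. Descending from $Y$, we reach $B$.

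The series $c_B-\phi$ and $\mu_B$ are divisible by $v$, which gives the first inclusion for $|t|\ll\theta$. The second is clear if $B=Y$. Otherwise $B$ is a child of a cluster $A$ with $\mu_A=u^a$, and \eqref{child} gives $\phi=c_A+p_B\mu_A+o(\mu_A)$. Apply Lemma~\ref{small} with $\varepsilon=r/2$, and take $\theta<r\alpha^{a/n}/2$.
\end{proof}
\end{rien}

\begin{rien}\label{pieces}{\bf The periodic pieces.}
The boundaries of the tubes $I_A$, $O_A$ and $V_\phi$ are thus disjoint tori. They cut $C\times\BB_\beta$ into regions of two kinds, each of which is a product with $C$.
\begin{itemize}
\item The region $I_A\setminus\bigcup_B\Int O_B$, where $B$ runs through the children of $A$. The coordinate $w_A$ identifies it with the product of $C$ and a fixed disc with holes. If $A=\{g\}$ there is no hole, and the core $w_A=0$ is the graph of $g$.
\item The region between a tube $\{|y-c_0|\le\varrho_0\}$ and a tube $\{|y-c_1|\le\varrho_1\}$ which contains it in its interior. Since $|c_1-c_0|<\varrho_1-\varrho_0$, the formula
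$$y=(1-\lambda)(c_0+\varrho_0\omega)+\lambda(c_1+\varrho_1\omega),\qquad \omega\in\Sp_1,\ \lambda\in[0,1],$$
identifies it diffeomorphically with $C\times\Sp_1\times[0,1]$.
\end{itemize}
On each region take $\xi=\frac1n\,\partial/\partial(\arg u)$ in these product coordinates. This field is tangent to the boundary, its flow has period $2\pi n$, and $d(\arg u^n)(\xi)=1$.
\end{rien}

\begin{rien}\label{descent}{\bf Passing to the quotient.}
Let $\zeta\in G$. The linear map $h\mapsto h\circ\zeta$ permutes $Y$ and multiplies each monomial by a root of unity. It therefore permutes the series $\phi$, and it sends each cluster $A$ to a cluster $A'$ with $c_{A'}=c_A\circ\zeta$ and $\mu_{A'}=\mu_A$. If $\mu_A\circ\zeta=\chi\mu_A$, then
$$w_{A'}=\chi\cdot(w_A\circ\zeta),\qquad p_{B'}=\chi\,p_B\quad(B\text{ a child of }A).$$
So $G$ permutes the tubes and the regions. It changes the coordinates $w_A$ only by constant factors, and it preserves the coordinates $(\omega,\lambda)$ because it fixes $y$. Hence it respects the fields $\xi$.

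The tori, the regions and the fields thus descend through the covering $\pi$ to a decomposition of $T$ into periodic pieces, which satisfies (a) and (b). For (c), consider a point on the image of the graph of $g$. Take a local branch $u=x^{1/n}$, put $v=\tau u^{-m}$, and let $w=w_{\{g\}}$. The other graphs lie in other tubes, so $\Delta_t=\{w=0\}$ near this point. Proposition~\ref{braid} is proved. \hfill$\Box$
\end{rien}

\begin{rien}\label{lift}{\bf Proof of Theorem \ref{main} (2) and (3).}
To the pieces of Proposition~\ref{braid} add $T'$, with the field $\partial/\partial(\arg y)$. The cutting tori miss $\Delta_t$, so their preimages in $L_t$ are disjoint tori. Let $(Z,\xi)$ be a piece and let $\widetilde Z=L_t\cap P^{-1}(Z)$.

Away from $\Delta_t$, the field $\xi$ lifts uniquely to $\widetilde Z$. Near a point over $\Delta_t$, condition (c) and Lemma~\ref{local} give coordinates $(x,w')$ on the smooth surface $f^{-1}(t)$ such that $w=w'^j$. There $\widetilde Z$ is given by $|x|=\alpha$, and the lift extends smoothly as $\partial/\partial(\arg x)$. We obtain a nowhere zero field $\tilde\xi$ on $\widetilde Z$, tangent to the boundary. Its flow at time $2\pi n$ permutes each fiber of $P$, so its flow at time $2\pi n\,k!$ is the identity. Thus $\widetilde Z$ is an oriented periodic piece. By (a), each of $L_t$, $M_t$ and $N_t$ is a union of connected components of such pieces. This proves (2).

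On $M_t$ we have $d(\arg x)(\tilde\xi)=1$. So $x:M_t\to\Sp_\alpha$ and its restriction to $\partial M_t$ are submersions, and $x$ is a fibration whose fibers are transverse to the Seifert fibers. Each component of a fiber is a compact complex curve in $\CC^3$, and has nonempty boundary by the maximum principle. The interior of each component of $M_t$ is therefore covered by $\mathbb R^2\times\mathbb R$. Now $\mathbb R^3$ is irreducible, and a $3$-manifold with an irreducible covering space is irreducible \cite[Theorem 1.1 and Proposition 1.6]{Ha}. This proves (3). \hfill$\Box$
\end{rien}

\section{Round balls and singular ambient spaces}\label{sec:ball}

For completeness, we recall why the polydisc can be replaced by a ball. We use the following fact from the foundations of the Milnor fibration \cite{HL,Hi}. Near $0$, the set $f^{-1}(0)$ has a Whitney stratification, with $\{0\}$ as a stratum, which satisfies Thom's condition: if points $q_i\notin f^{-1}(0)$ tend to a point $q$ of a stratum, then every limit of the spaces $\ker df(q_i)$ contains the tangent space to the stratum at $q$.

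\begin{lemma}\label{ball}
Let $\rho_0$ be a Hermitian norm on $\CC^3$. For $0<|t|\ll\alpha\ll1$, the oriented manifold $L_t$, with its corners rounded, is diffeomorphic to $F_t\cap\{\rho_0=\alpha\}$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $|y|<\kappa|x|$ on $\Delta_0\setminus\{0\}$. Then $|y|<\kappa\alpha$ on $\Delta_t$. Let $\rho\geq|x|$ be a norm on $\CC^2$, smooth away from $0$ and equal to $|x|$ where $|y|\le\kappa|x|$. The radial isotopy from $T\cup T'$ to $\{\rho=\alpha\}$ moves points only within $\{|y|\geq\kappa\alpha\}$, so it lifts to $F_t$. By the choice of the $z$-axis, there is a smooth positive function $\rho_1$ on $\CC^3\setminus\{0\}$, homogeneous of degree one, which equals $\rho\circ P$ on an open cone containing $F_0\setminus\{0\}$. For small $t$ we get $L_t\cong F_t\cap\{\rho_1=\alpha\}$.

Put $\rho_\lambda=(1-\lambda)\rho_0+\lambda\rho_1$ for $0\le\lambda\le1$. By homogeneity, $d\rho_\lambda$ is bounded and its value on the unit radial vector has a positive lower bound, uniformly in $\lambda$. By Whitney's condition at $0$, the angle between the radial vector at $q\in F_0\setminus\{0\}$ and the stratum through $q$ tends to zero with $q$. So near $0$, no $d\rho_\lambda$ vanishes on a tangent space to a stratum other than $\{0\}$. By Thom's condition and compactness, $F_t$ is transverse to all the hypersurfaces $\{\rho_\lambda=\alpha\}$ when $0<|t|\ll\alpha$. Ehresmann's theorem, applied to the parameter $\lambda$, ends the proof.
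\end{proof}

\begin{remark}
The argument for $L_t$ uses neither the smoothness of the ambient space nor, in an essential way, the reducedness of $f$. Let $(X,0)$ be a reduced germ of pure dimension $3$, and let $f:(X,0)\to(\CC,0)$ vanish on its singular locus but on none of its components. Choose a linear projection $P=(x,y)$ whose kernel meets the tangent cone of $f^{-1}(0)$ only at $0$. The map $(P,f)$ is finite, so it is an unramified covering outside a hypersurface $tD=0$, where $D$ is reduced, $D(0)=0$ and $t$ does not divide $D$. After a linear change of $x,y$, we can take $D$ to be a Weierstrass polynomial as in Subsection~\ref{cover}. Proposition~\ref{braid} depends only on $D$, and $F_t$ is nonsingular for small $t\neq0$. So the lifting in Subsection~\ref{lift} applies unchanged, as does Lemma~\ref{ball}, the stratification being provided by \cite{Hi}. Hence the boundary of the Milnor fiber of $f$ is a graph manifold whose Seifert pieces have oriented bases. For reduced $f$ this is due to Curmi \cite{C}.
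\end{remark}

\begin{thebibliography}{DDMM}

\bibitem[C]{C} O.~Curmi, \emph{Topology of smoothings of non-isolated singularities of complex surfaces}, Math. Ann. 377 (2020); arXiv:1910.04145.

\bibitem[DDMM]{DDMM} T.~Dokchitser, V.~Dokchitser, C.~Maistret and A.~Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023).

\bibitem[EN]{EN} D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton University Press, 1985.

\bibitem[FM]{FM} J.~Fern\'andez de Bobadilla and A.~Menegon Neto, \emph{The boundary of the Milnor fibre of complex and real analytic non-isolated singularities}, Geom. Dedicata 173 (2014); arXiv:1106.4956.

\bibitem[HL]{HL} H.~Hamm and L\^e D.~T., \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973).

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Notes on basic 3-manifold topology}, Cornell University.

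\bibitem[HM]{HM} M.~Hickel and M.~Matusinski, \emph{About the algebraic closure of formal power series in several variables}, arXiv:2307.04424.

\bibitem[Hi]{Hi} H.~Hironaka, \emph{Stratification and flatness}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 199--265.

\bibitem[J]{J} H.~W.~E.~Jung, \emph{Darstellung der Funktionen eines algebraischen K\"orpers zweier unabh\"angigen Ver\"anderlichen $x,y$ in der Umgebung einer Stelle $x=a$, $y=b$}, J. Reine Angew. Math. 133 (1908), 289--314.

\bibitem[KL]{KL} T.-C.~Kuo and Y.-C.~Lu, \emph{On analytic function germs of two complex variables}, Topology 16 (1977), 299--310.

\bibitem[M]{M} F.~Michel, \emph{The topology of surface singularities}, arXiv:1910.14600.

\bibitem[MP1]{MP0} F.~Michel and A.~Pichon, \emph{On the boundary of the Milnor fibre of nonisolated singularities}, Int. Math. Res. Not. 2003, no.~43; erratum, ibid. 2004, no.~6.

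\bibitem[MP2]{MP} F.~Michel and A.~Pichon, \emph{Carrousel in family and non-isolated hypersurface singularities in $\CC^3$}, J. Reine Angew. Math. 720 (2016); arXiv:1011.6503.

\bibitem[NS]{NS} A.~N\'emethi and \'A.~Szil\'ard, \emph{Milnor fiber boundary of a non-isolated surface singularity}, Lecture Notes in Math. 2037, Springer, 2012; arXiv:0909.0354.

\bibitem[PR]{PR} A.~Parusi\'nski and G.~Rond, \emph{The Abhyankar--Jung theorem}, J. Algebra 365 (2012); arXiv:1103.2559.

\bibitem[S]{S} D.~Siersma, \emph{Variation mappings on singularities with a $1$-dimensional critical locus}, Topology 30 (1991), 445--469.

\end{thebibliography}

\end{document}
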